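\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{lema}{Lemma}[section]
\newtheorem{prop}[lema]{Proposition}
\newtheorem{mteor}{Theorem}
\renewcommand{\themteor}{\Alph{mteor}}
\theoremstyle{definition}
\newtheorem{defi}[lema]{Definition}
\newtheorem{obs}[lema]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\toba}{\mathfrak{B}}
\newcommand{\com}{\Delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{od}}
\newcommand{\ydk}{{}^{\Kk}_{\Kk}\mathcal{YD}}

\begin{document}

\title[Hopf algebras over a quantum subgroup of dimension eight]
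{Hopf algebras over a quantum subgroup of dimension eight: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Kk$ be the Hopf algebra of dimension $8$ whose coradical is not a
subalgebra. Garc\'ia and Giraldi classified the finite-dimensional Nichols
algebras of indecomposable Yetter-Drinfeld modules over $\Kk$, together with
their liftings. We give a short elementary proof of both classifications. It
needs neither the structure of the Drinfeld double of $\Kk$ nor the theory of
Nichols algebras of diagonal type, and the existence of the liftings of
dimension $64$ comes down to a single representation by $4\times 4$ matrices.
\end{abstract}

\maketitle

\section*{Introduction}

Fix an algebraically closed field $\Bbbk$ of characteristic zero. The Lifting
Method of Andruskiewitsch and Schneider \cite{AS} applies to Hopf algebras whose
coradical is a subalgebra. Andruskiewitsch and Cuadra \cite{AC} removed this
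restriction as follows. Given a finite-dimensional Hopf algebra $H$, let
$H_{[0]}$ be the subalgebra generated by the coradical, and put
\[
H_{[n]}=\com^{-1}(H\ot H_{[0]}+H_{[n-1]}\ot H),\qquad n\geq 1.
\]
This \emph{standard filtration} is a Hopf algebra filtration, and
$\gr H\simeq R\# H_{[0]}$ for a connected graded Hopf algebra
$R=\bigoplus_{n\geq0}R(n)$ in the category of Yetter-Drinfeld modules over
$H_{[0]}$. One says that $H$ is a \emph{Hopf algebra over} $H_{[0]}$, with
\emph{diagram} $R$ and \emph{infinitesimal braiding} $R(1)$. Once $H_{[0]}$ is
fixed, two problems arise:
\begin{enumerate}
\item[$(a)$] find the Yetter-Drinfeld modules $V$ whose Nichols algebra
$\toba(V)$ is finite-dimensional;
\item[$(b)$] find the \emph{liftings} of $\toba(V)$, that is, the Hopf algebras
with diagram $\toba(V)$.
\end{enumerate}

The smallest case beyond the classical method is the $8$-dimensional Hopf algebra
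$\Kk$ dual to an example of Radford \cite{R}, see \cite{GV}. Choose a primitive
$4$-th root of unity $\xi$. Then $\Kk$ has generators $a,b,c,d$, and its
structure is
\begin{equation}\label{eq:K}\tag{$*$}
\begin{gathered}
a^4=1,\qquad c^2=0,\qquad ac=\xi ca,\qquad d=a^{-1},\qquad b=a^2c,\\
\com(a)=a\ot a+b\ot c,\qquad \com(b)=a\ot b+b\ot d,\\
\com(c)=c\ot a+d\ot c,\qquad \com(d)=c\ot b+d\ot d,\\
\eps(a)=1,\quad \eps(c)=0,\quad
\Ss(a)=d,\quad \Ss(b)=\xi b,\quad \Ss(c)=-\xi c,\quad \Ss(d)=a.
\end{gathered}
\end{equation}
Garc\'ia and Giraldi \cite{GG} solved $(a)$ and $(b)$ over $\Kk$ for
indecomposable $V$. Their results are the next two theorems. We keep their
notation, which is explained in Section \ref{sec:yd} and Definition \ref{def:A}.

\begin{mteor}\label{thm:A}
The Nichols algebra of an indecomposable object $V\in\ydk$ is finite-dimensional
if and only if $V$ is isomorphic to one of the simple objects
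\[
\Bbbk_{\chi},\quad \Bbbk_{\chi^3},\quad V_{2,1},\quad V_{2,3},\quad
V_{3,1},\quad V_{3,3}.
\]
Its dimension is $2$ in the first two cases and $8$ in the others.
\end{mteor}

\begin{mteor}\label{thm:B}
Let $H$ be a finite-dimensional Hopf algebra over $\Kk$ whose diagram is the
Nichols algebra of an indecomposable object $V\in\ydk$. Then $V$ is simple, and
up to isomorphism $H$ is one of the following:
\begin{enumerate}
\item[$(i)$] $(\bigwedge\Bbbk_{\chi^{\ell}})\#\Kk$, where $\ell\in\{1,3\}$;
\item[$(ii)$] $\toba(V_{2,j})\#\Kk$, where $j\in\{1,3\}$;
\item[$(iii)$] $\A_{3,j}(\mu)$, where $j\in\{1,3\}$ and $\mu\in\Bbbk$.
\end{enumerate}
Conversely, all of these are Hopf algebras over $\Kk$, with diagrams
$\toba(\Bbbk_{\chi^\ell})$, $\toba(V_{2,j})$, $\toba(V_{3,j})$ and dimensions
$16$, $64$, $64$, respectively.
\end{mteor}

The proof in \cite{GG} presents the Drinfeld double by generators and relations
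and determines its simple modules, their projective covers and the small
indecomposable modules. It then expands coproducts up to degree four, and obtains
$\dim\A_{3,j}(\mu)=64$ from two families of representations, of dimensions $8$
and $16$. Xiong \cite{X} extended the classification to decomposable $V$, building
on those results. Andruskiewitsch and Angiono \cite{AA} generalized
Theorem \ref{thm:A} to basic Hopf algebras with abelian group of characters, and
showed that in that setting the diagram is always a Nichols algebra. Their
approach, which is also followed in \cite{BGGM}, rests on deep results about
diagonal braidings \cite{H,AnG} and does not compute the liftings.

The proof given here uses only textbook facts and the four observations below.
\begin{itemize}
\item Every object of $\ydk$ is the sum of an \emph{even} and an \emph{odd} part.
Odd objects are semisimple because $8\cdot 2^2=32$. An even object with
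finite-dimensional Nichols algebra is a sum of lines.
\item A symmetry of \eqref{eq:K} and duality reduce the four Nichols algebras of
dimension $8$ to one.
\item In a lifting, the quadratic relations take values in a $3$-dimensional
subspace of $\Kk$, and the eigenvalues of $a$ on this subspace determine them.
\item To bound $\dim\A_{3,j}(\mu)$ from below it suffices to see that $\Kk$ and
$V_{3,j}$ do not collapse in it. One representation of dimension $4$ shows this.
\end{itemize}
The modules $V_{i,j}$, the presentations of their Nichols algebras and the
algebras $\A_{3,j}(\mu)$ are due to \cite{GG}, where Poincar\'e duality and fixed
vectors of the braiding are also used. Writing the quartic relation of
$\toba(V_{3,j})$ as $x^4=0$ follows \cite{X}. Viewing a lifting as a quotient of
$T(V)\#\Kk$ is the usual strategy over a semisimple base \cite{AAGMV}. Over a
non-semisimple base this step needs an argument (compare \cite{AV}). It is left
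implicit in \cite{GG}, and Lemma \ref{lem:split} supplies it.

Sections \ref{sec:prelim} and \ref{sec:K} collect the general facts and the
formulas in $\Kk$ that are needed. Section \ref{sec:yd} deals with
Yetter-Drinfeld modules. Theorem \ref{thm:A} is proved in Section
\ref{sec:nichols} and Theorem \ref{thm:B} in Section \ref{sec:liftings}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}
We follow \cite{Mo} and use Sweedler's notation. We write $H^+=\ker\eps$, and
$\Bbbk\{\dots\}$ for a linear span. A Hopf algebra $H\supseteq\Kk$ is a
$\Kk$-module by the adjoint action $k\cdot h=k_{(1)}h\Ss(k_{(2)})$. If $H$ is
finite-dimensional, then it has no non-zero primitive element, and the dimension
of any quotient Hopf algebra divides $\dim H$ by the Nichols-Zoeller theorem.

\subsection{Yetter-Drinfeld modules and Nichols algebras}
An object of $\ydk$ is a left module and left comodule $M$ such that, for all
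$k\in\Kk$ and $m\in M$,
\begin{equation}\label{eq:yd1}
\delta(k\cdot m)=k_{(1)}m_{(-1)}\Ss(k_{(3)})\ot k_{(2)}\cdot m_{(0)}.
\end{equation}
An equivalent condition is
\begin{equation}\label{eq:yd2}
\com(k)\,\delta(m)=\delta(k_{(1)}\cdot m)\,(k_{(2)}\ot1),
\end{equation}
and it is enough to check \eqref{eq:yd2} for $k$ in a set of algebra generators.
As the letter $c$ is taken, we denote the braiding by
$\sigma(m\ot n)=m_{(-1)}\cdot n\ot m_{(0)}$.

Let $V\in\ydk$ be finite-dimensional. The Nichols algebra
$\toba(V)=\bigoplus_n\toba^n(V)$ is the quotient of $T(V)$ by the kernels of the
quantum symmetrizers. We use the following standard facts, see
\cite[Section 2]{AS} and \cite[Section 3.2]{AG}.
\begin{enumerate}
\item[(N1)] The relations of degree two form the subobject $\ker(\id+\sigma)$ of
$V\ot V$, and they are primitive in $T(V)$. Every connected graded Hopf algebra in
$\ydk$ generated by its degree one part $V$ maps onto $\toba(V)$.
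\item[(N2)] If $W$ is a subquotient of $V$, then $\dim\toba(W)\leq\dim\toba(V)$.
If $v\neq0$ and $\sigma(v\ot v)=\omega\,v\ot v$, then $v^n=0$ in $\toba(V)$
exactly when $\prod_{s=1}^n(1+\omega+\dots+\omega^{s-1})=0$. In particular,
$\omega=1$ forces $\dim\toba(V)=\infty$.
\item[(N3)] $\toba^n(V^*)\simeq\toba^n(V)^*$ in $\ydk$ for all $n$.
\item[(N4)] If $\dim\toba(V)<\infty$, then its last non-zero homogeneous
component has dimension one.
\end{enumerate}

\subsection{Bosonization}
Let $B$ be a Hopf algebra in $\ydk$. In the bosonization $B\#\Kk$, the adjoint
action of $\Kk$ on $B$ is the given action, and each primitive element $u$ of $B$
satisfies
\begin{equation}\label{eq:bos}
\com(u)=u\ot1+\delta(u).
\end{equation}
The algebra $T(V)\#\Kk$ is generated by $\Kk$ and $V$ subject to
$kv=(k_{(1)}\cdot v)k_{(2)}$ for $v\in V$ and $k\in\{a,c\}$.

\section{The Hopf algebra $\Kk$}\label{sec:K}

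The elements $a^s$ and $a^sc$, $0\leq s\leq3$, form a basis of $\Kk$, and the
ideal $J=\Kk b=\Kk c$ has square zero. We shall often use that $ba=-\xi ab$,
$ca=-\xi ac$, $dc=ab$ and $cd=\xi ab$. By \eqref{eq:K},
\begin{equation}\label{eq:skew}
\com(a^2)=a^2\ot a^2,\qquad \com(ab)=ab\ot1+a^2\ot ab,\qquad
\com(ac)=ac\ot a^2+1\ot ac.
\end{equation}
Thus $\Kk$ is the direct sum of the $\Ss$-stable subcoalgebras
\[
\Kk_{\ev}=\Bbbk\{1,a^2,ab,ac\},\qquad \Kk_{\od}=\Bbbk\{a,b,c,d\},
\]
and this decomposition is a $\Z_2$-grading of the algebra $\Kk$. The coalgebra
$\Kk_\ev$ is pointed with group-like elements $1$ and $a^2$, while $\Kk_\od$ is
simple and generates $\Kk$.

The adjoint action of $\Kk$ on itself is given by $a\cdot k=akd$ and
$c\cdot k=ckd-\xi dkc$. Hence
\begin{equation}\label{eq:adj}
a\cdot(1-a^2)=1-a^2,\quad a\cdot ab=\xi ab,\quad a\cdot ac=\xi ac,\quad
c\cdot(1-a^2)=2\xi ac.
\end{equation}

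\begin{obs}\label{rmk:mirror}
The formulas \eqref{eq:K} remain true when $(a,b,c,d,\xi)$ is replaced by
$(d,c,b,a,\xi^{-1})$. Since $\xi$ is an arbitrary primitive $4$-th root of unity,
every definition and every result about $\Kk$ has a \emph{mirror image}, obtained
by this substitution.
\end{obs}

\begin{lema}\label{lem:ext}
Every extension of the left $\Kk$-comodule $\Bbbk a^2$ by itself, or by
$\Kk/\Bbbk1$, splits.
\end{lema}

\begin{proof}
A self-extension has a basis $m',m$ with $\delta(m')=a^2\ot m'$ and
$\delta(m)=a^2\ot m+k\ot m'$. Then $a^2k$ is primitive, so $k=0$. Next,
$\Kk=\Bbbk\{1,ab\}\oplus\Bbbk\{a^2,ac\}\oplus\Kk_\od$ as left comodules by
\eqref{eq:skew}, and direct summands of $\Kk$ are injective. So $\Kk/\Bbbk1$ is
the direct sum of a copy of $\Bbbk a^2$ and an injective comodule.
\end{proof}

\section{The category $\ydk$}\label{sec:yd}

Each $M\in\ydk$ decomposes as a comodule into
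$M_\ev=\delta^{-1}(\Kk_\ev\ot M)$ and $M_\od=\delta^{-1}(\Kk_\od\ot M)$. For
homogeneous $k$, the factors $k_{(1)}$ and $\Ss(k_{(3)})$ in \eqref{eq:yd1} have
the same parity. Therefore $M=M_\ev\oplus M_\od$ in $\ydk$. We call $M$
\emph{even} if $M=M_\ev$ and \emph{odd} if $M=M_\od$. Morphisms and duals preserve
parity, and parities add under tensor products.

\subsection{Even objects}
For $\ell\in\{1,3\}$, let $\Bbbk_{\chi^\ell}=\Bbbk v$ with
\[
a\cdot v=\xi^\ell v,\qquad c\cdot v=0,\qquad \delta(v)=a^2\ot v.
\]
Condition \eqref{eq:yd2} is clear for $k=a$, and for $k=c$ it reads
$\xi^\ell ca^2=\xi^{-\ell}a^2c$, which holds. For any $M\in\ydk$, put
\[
M^\circ=\{m\in M:\ \delta(m)=a^2\ot m,\ \ a^2\cdot m=-m\}.
\]

\begin{lema}\label{lem:circ}
If $M$ has no non-zero coinvariant element, then $M^\circ$ is a subobject, and it
is a direct sum of copies of $\Bbbk_\chi$ and $\Bbbk_{\chi^3}$.
\end{lema}

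\begin{proof}
Let $m\in M^\circ$. For $k=ab$, condition \eqref{eq:yd2} reads
\[
(ab)a^2\ot m+1\ot ab\cdot m=\delta(ab\cdot m)-a^2(ab)\ot m .
\]
As $a^2$ anticommutes with $ab$, the element $ab\cdot m$ is coinvariant, hence
zero. So $b\cdot m=c\cdot m=0$. Now \eqref{eq:yd2} for $k=a$ gives
$\delta(a\cdot m)=a^2\ot a\cdot m$. Thus $M^\circ$ is stable under $a$, and we
diagonalize $a$ on it.
\end{proof}

\subsection{Odd objects}
Let $i\in\Z_4$, $\lambda=\xi^i$ and $\kappa=\lambda^{-1}-\xi\lambda$, so that
$2\kappa^{-1}=\lambda+\xi\lambda^{-1}$. Define $V_{i,1}=\Bbbk\{x,y\}$ by
\begin{gather}
\begin{aligned}
a\cdot x&=\lambda x,& b\cdot x&=0,& c\cdot x&=0,& d\cdot x&=\lambda^{-1}x,\\
a\cdot y&=-\xi\lambda y,& b\cdot y&=\lambda^2x,& c\cdot y&=x,&
d\cdot y&=\xi\lambda^{-1}y,
\end{aligned}\label{eq:action}\\
\delta(x)=d\ot x+\kappa\,c\ot y,\qquad
\delta(y)=a\ot y+\kappa^{-1}b\ot x.\label{eq:coaction}
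\end{gather}
This is a module and a simple comodule. It belongs to $\ydk$, because the two
sides of \eqref{eq:yd2} have the following common values:
\[
\begin{array}{c|c|c}
 & m=x & m=y\\ \hline
k=a & \lambda\,1\ot x-\xi\lambda\kappa\,ac\ot y &
-\xi\lambda\,a^2\ot y+\frac12(\lambda^2-\xi)\,ab\ot x\\[2pt]
k=c & \lambda^{-1}ab\ot x & 1\ot x-\lambda\,ac\ot y
\end{array}
\]
Let $V_{i,3}$ be the mirror image of $V_{i,1}$. We multiply its second basis
vector by $(-1)^i$; then its action is again \eqref{eq:action}, and its coaction
is
\[
\delta(x)=a\ot x+(\lambda^{-1}+\xi\lambda)\,b\ot y,\qquad
\delta(y)=d\ot y+\tfrac12(\lambda-\xi\lambda^{-1})\,c\ot x .
\]
From now on $j\in\{1,3\}$. The eight simple objects $V_{i,j}$ are pairwise
non-isomorphic: on the line $\Bbbk x$ killed by $c$, the action of $a$ determines
$i$ and the coaction determines $j$.

\begin{prop}\label{prop:odd}
Every finite-dimensional odd object of $\ydk$ is a direct sum of copies of the
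$V_{i,j}$.
\end{prop}

\begin{proof}
Let $M$ be such an object and $L=M\oplus\bigoplus_{i,j}V_{i,j}$. The operators
$\hat f\colon m\mapsto f(m_{(-1)})m_{(0)}$, $f\in\Kk^*$, form a subalgebra of
$\End L$ of dimension at most $\dim\Kk_\od=4$. By \eqref{eq:yd1}, each
$\hat f\circ k$ is a sum of operators $k'\circ\hat f'$. So the latter span a
subalgebra $E\subseteq\End L$ with $\dim E\leq8\cdot4=32$. For subspaces of $L$,
being a subobject is the same as being an $E$-submodule, and likewise for
morphisms. Since $E$ has eight non-isomorphic simple modules $V_{i,j}$ of
dimension two, it maps onto $\prod_{i,j}\End V_{i,j}$, which has dimension $32$.
Hence $E$ is isomorphic to this product, and the claim follows.
\end{proof}

The eigenvalues of $a$ are $\xi^i,\xi^{i-1}$ on $V_{i,j}$, and their inverses on
the odd object $V_{i,j}^*$. Consequently
\begin{equation}\label{eq:dual}
V_{i,j}^*\simeq V_{1-i,j'}\qquad\text{for some } j'\in\{1,3\}.
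\end{equation}

\section{Nichols algebras in $\ydk$}\label{sec:nichols}

We treat the even objects first.

\begin{prop}\label{prop:even}
If $V$ is even and $\dim\toba(V)<\infty$, then $V$ is a direct sum of copies of
$\Bbbk_\chi$ and $\Bbbk_{\chi^3}$.
\end{prop}

\begin{proof}
Let $W$ be a composition factor of $V$. By (N2), no $w\neq0$ in $W$ satisfies
$\sigma(w\ot w)=w\ot w$. In particular, $W$ has no non-zero coinvariants. Since
$\Kk_\ev$ is pointed, the space $\{w\in W:\delta(w)=a^2\ot w\}$ is then non-zero.
The involution $a^2$ preserves this space, and fixes no $w\neq 0$ in it because
$\sigma(w\ot w)=a^2\cdot w\ot w$. So $W^\circ\neq0$, and $W$ is $\Bbbk_\chi$ or
$\Bbbk_{\chi^3}$ by Lemma \ref{lem:circ}.

It follows that the involution $a^2$ acts on $V$ as $-1$, and that
$\delta(v)=a^2\ot v$ for all $v\in V$ by Lemma \ref{lem:ext}. Thus $V=V^\circ$,
and Lemma \ref{lem:circ} applies.
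\end{proof}

By \eqref{eq:action} and \eqref{eq:coaction}, the braiding of $V_{i,1}$ is as
follows, where we omit tensor signs:
\begin{equation}\label{eq:braiding}
\begin{aligned}
\sigma(x^2)&=\lambda^{-1}x^2,& \sigma(xy)&=\xi\lambda^{-1}yx+\kappa\,xy,\\
\sigma(yx)&=\lambda\,xy,& \sigma(y^2)&=-\xi\lambda\,y^2+\kappa^{-1}\lambda^2x^2.
\end{aligned}
\end{equation}
For $i=2,3$ we have $\kappa=\xi-1$ and $\kappa^{-1}=-\frac12(1+\xi)$. Using
\[
a\cdot(uv)=(a\cdot u)(a\cdot v)+(b\cdot u)(c\cdot v),\qquad
c\cdot(uv)=(c\cdot u)(a\cdot v)+(d\cdot u)(c\cdot v),
\]
we find that the elements $p=xy+\xi yx\in T(V_{2,1})$ and
$q=x^2-2y^2\in T(V_{3,1})$ satisfy
\begin{align}
\sigma(p)&=-p,& a\cdot p&=-\xi p,& c\cdot p&=-(1+\xi)x^2,\label{eq:p}\\
\sigma(q)&=-q,& a\cdot q&=q,& c\cdot q&=2(xy+yx).\label{eq:q}
\end{align}

\begin{prop}\label{prop:V3}
The algebra $\toba(V_{3,j})$ has defining relations $x^2-2y^2=xy+yx=x^4=0$. Its
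homogeneous components have dimensions $1,2,2,2,1$, and $a$ acts on the last one
by $-\xi$.
\end{prop}

\begin{proof}
Let $j=1$. The quadratic relations hold by \eqref{eq:q} and (N1). Since
$\sigma(x^2)=\xi x^2$, (N2) gives $x^3\neq0=x^4$. The three relations imply that
the eight monomials $x^n$, $x^ny$ with $0\leq n\leq3$ span. For $1\leq n\leq3$ we
have $c\cdot x^n=0$ and $c\cdot(x^{n-1}y)=\xi^{n-1}x^n\neq0$, so
$\dim\toba^n(V_{3,1})=2$. By (N4), $x^3y\neq0$. Hence the eight monomials form a
basis. The case $j=3$ is the mirror image. For both values of $j$,
\eqref{eq:action} gives $a\cdot(x^3y)=-\xi\,x^3y$.
\end{proof}

\begin{prop}\label{prop:V2}
The algebra $\toba(V_{2,j})$ has dimension $8$ and defining relations
$x^2=xy+\xi^jyx=y^4=0$. Moreover, $B=T(V_{2,1})/(x^2,p)$ is a Hopf algebra in
$\ydk$ in which $y^4$ is primitive, $a\cdot y^4=y^4$ and $c\cdot y^4=0$.
\end{prop}

\begin{proof}
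By Remark \ref{rmk:mirror} we may take $V=V_{2,1}$. By \eqref{eq:dual}, (N3) and
Proposition \ref{prop:V3}, the components of $\toba(V)$ have dimensions
$1,2,2,2,1$, and $a$ acts on $\toba^4(V)$ by $\xi$. Hence $\ker(\id+\sigma)$ has
dimension two, and it equals $\Bbbk\{x^2,p\}$ by \eqref{eq:p}. So $B$ is a graded
Hopf algebra in $\ydk$. Its component $B^n$ is spanned by $y^n$ and $xy^{n-1}$.
Therefore $\pi\colon B\to\toba(V)$ is injective in degrees $\leq3$, and
$\dim(B^4\cap\ker\pi)\leq1$.

Apart from $a\ot a\ot a\ot a$, every term of the iterated coproduct of $a$ has a
factor $b$ and a factor $c$. Both send $y$ to $x$, and words containing $x$ twice
vanish in $B$. Thus $a\cdot y^4=(\xi y)^4=y^4$ in $B$. Since $a$ acts on
$\toba^4(V)$ by $\xi$, we get $\pi(y^4)=0$. As $\dim B/(y^4)\leq8$, the
presentation follows. The element $y^4$ is primitive because $\pi$ kills it and is
injective in lower degrees. Finally, the nilpotent element $c$ acts as zero on the
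module $B^4\cap\ker\pi$, which has dimension at most one.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:A}}
Let $V$ be indecomposable with $\dim\toba(V)<\infty$. Then $V$ is even or odd, so
it is some $\Bbbk_{\chi^\ell}$ or $V_{i,j}$ by Propositions \ref{prop:even} and
\ref{prop:odd}. In $V_{0,j}$ we have $\sigma(x\ot x)=x\ot x$, which excludes
$i=0$ by (N2). Then \eqref{eq:dual} and (N3) exclude $i=1$. Conversely, the
braiding of $\Bbbk_{\chi^\ell}$ is $-\id$, so
$\toba(\Bbbk_{\chi^\ell})=\bigwedge\Bbbk_{\chi^\ell}$ has dimension $2$. The cases
$i=2,3$ are covered by Propositions \ref{prop:V2} and \ref{prop:V3}. \qed

\section{Hopf algebras over $\Kk$}\label{sec:liftings}

\subsection{Lifting the generators}
Let $H$ be a finite-dimensional Hopf algebra with $H_{[0]}=\Kk$ and diagram $R$.
For $h\in H$ write $\delta(h)=\com(h)-h\ot1$, in agreement with \eqref{eq:bos},
and put
\[
N=\{h\in H^+:\ \delta(h)\in\Kk\ot H\}.
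\]

\begin{lema}\label{lem:N}
With the adjoint action and the coaction $\delta$, the space $N$ is an object of
$\ydk$ without non-zero coinvariants. There is an exact sequence in $\ydk$
\begin{equation}\label{eq:seq}
0\to\Kk^+\to N\to R(1)\to0 .
\end{equation}
Moreover, $\Kk^+\simeq\Kk/\Bbbk1$ as comodules, and
$(\Kk^+)_\ev=\Bbbk\{1-a^2,ab,ac\}$.
\end{lema}

\begin{proof}
Coassociativity of $\com$ gives $(\id\ot\delta)\delta=(\com\ot\id)\delta$. For
$h\in H^+$ we also have $(\id\ot\eps)\delta(h)=0$ and $(\eps\ot\id)\delta(h)=h$.
So $N$ is a $\Kk$-comodule. Its coinvariants are primitive in $H$, hence zero.
From $\com(k\cdot h)=k_{(1)}h_{(1)}\Ss(k_{(3)})\ot k_{(2)}\cdot h_{(2)}$ we see
that $N$ is stable under the adjoint action and that \eqref{eq:yd1} holds.

Clearly $N\subseteq H_{[1]}$ and $N\cap\Kk=\Kk^+$. By definition, $R(1)$ is the
space of right coinvariants of $H_{[1]}/\Kk$, with the adjoint action and the left
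coaction induced by $\com$. The class of $h\in H_{[1]}$ is right coinvariant
exactly when $\com(h)-h\ot1\in\Kk\ot H$. This gives \eqref{eq:seq}. Finally,
$k\mapsto k-\eps(k)1$ is a comodule map from $\Kk$ onto $\Kk^+$ with kernel
$\Bbbk1$.
\end{proof}

\begin{lema}\label{lem:split}
Suppose that $R=\toba(V)$, where $V$ is one of the six objects in Theorem
\ref{thm:A}. Then there is a surjective Hopf algebra map
$\phi\colon T(V)\#\Kk\to H$ which is the identity on $\Kk$.
\end{lema}

\begin{proof}
We claim that \eqref{eq:seq} splits in $\ydk$. If $V$ is odd, then $N_\od$ maps
onto $V$, and $N_\od$ is semisimple by Proposition \ref{prop:odd}. Let
$V=\Bbbk_{\chi^\ell}$. By Lemma \ref{lem:ext}, the sequence splits as a sequence
of comodules, so $\{h\in N:\delta(h)=a^2\ot h\}$ maps onto $V$. Hence so does the
$(-1)$-eigenspace of $a^2$ in it. This eigenspace is $N^\circ$, which is
semisimple by Lemma \ref{lem:circ}. The claim follows.

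Let $s\colon V\to N$ be a section in $\ydk$. Then
$k\,s(v)=s(k_{(1)}\cdot v)k_{(2)}$ and
$\com(s(v))=s(v)\ot1+v_{(-1)}\ot s(v_{(0)})$. So $s$ and $\id_\Kk$ extend to a
Hopf algebra map $\phi$. It is surjective because $\Kk$ and $V$ generate $\gr H$.
\end{proof}

\subsection{The Hopf algebras $\A_{3,j}(\mu)$}

\begin{defi}\label{def:A}
For $\mu\in\Bbbk$, let $\A_{3,j}(\mu)$ be the quotient of the algebra
$T(V_{3,j})\#\Kk$ by the relations
\[
x^2-2y^2=\mu(1-a^2),\qquad x^4=0.
\]
\end{defi}

Since $\A_{3,3}(\mu)$ is the mirror image of $\A_{3,1}(\mu)$, we work with $j=1$.
The defining relations of $T(V_{3,1})\#\Kk$ are those of $\Kk$ together with
\begin{equation}\label{eq:cross}
ax=-\xi xa,\qquad cx=\xi xc,\qquad ay+ya=-xc,\qquad cy+yc=xa.
\end{equation}

\begin{lema}\label{lem:hopf}
The element $r=q-\mu(1-a^2)$ generates a Hopf ideal of $T(V_{3,1})\#\Kk$. Modulo
this ideal, $xy+yx=\xi\mu\,ac$ and $x^4$ is primitive. In particular,
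$\A_{3,1}(\mu)$ is a quotient Hopf algebra of $T(V_{3,1})\#\Kk$.
\end{lema}

\begin{proof}
By \eqref{eq:coaction},
\begin{equation}\label{eq:squares}
\delta(x)^2=a^2\ot x^2+\kappa\,ab\ot(xy+\xi yx),\qquad
\delta(y)^2=a^2\ot y^2+\tfrac{\kappa}{2}\,ab\ot(xy+\xi yx).
\end{equation}
So $q$ is a primitive element of $T(V_{3,1})$ with coaction $a^2\ot q$. Hence
$\com(r)=r\ot1+a^2\ot r$, and $(r)$ is a Hopf ideal.

We now compute modulo $(r)$. By \eqref{eq:q} and \eqref{eq:adj}, the relation
$c\cdot r=0$ says that $xy+yx=\xi\mu\,ac$. As $x$ commutes with $ac$, we get
$x^2y-yx^2=x(xy+yx)-(xy+yx)x=0$. Therefore the two summands of $\delta(x)^2$ in
\eqref{eq:squares} anticommute. The second one has square zero, so
$\delta(x)^4=1\ot x^4$. Finally, $\delta(x)(x\ot1)=\xi(x\ot1)\delta(x)$ by
\eqref{eq:cross}, and the quantum binomial formula gives
\[
\com(x^4)=(x\ot1+\delta(x))^4=x^4\ot1+1\ot x^4.\qedhere
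\]
\end{proof}

\begin{obs}
In \cite{GG} the algebra $\A_{3,j}(\mu)$ is defined by the relations of
$T(V_{3,j})\#\Kk$ and
\[
x^2-2y^2=\mu(1-a^2),\quad xy+yx=\xi\mu\,ac,\quad
y^4+\mu y^2(1-a^2)+\tfrac12\mu^2(1-a^2)=0 .
\]
This agrees with Definition \ref{def:A}. Indeed, the second relation follows from
the first. Also, $a^2$ commutes with $y$, so $x^4=(2y^2+\mu(1-a^2))^2$ is four
times the left side of the third.
\end{obs}

The next lemma replaces the construction of a linear basis.

\begin{lema}\label{lem:criterion}
Let $V$ be one of the six objects in Theorem \ref{thm:A}, and let $A$ be a
quotient Hopf algebra of $T(V)\#\Kk$ with $\dim A\leq8\dim\toba(V)$. Suppose that
$\Kk$ embeds in $A$ and does not contain the image of $V$. Then $A$ is a Hopf
algebra over $\Kk$ with diagram $\toba(V)$.
\end{lema}

\begin{proof}
The images of $\bigoplus_{m\leq n}V^{\ot m}\#\Kk$ form a coalgebra filtration of
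$A$. So the coradical of $A$ lies in $\Kk$ \cite[Lemma 5.3.4]{Mo}. It contains
$\Kk_\od$, whence $A_{[0]}=\Kk$. Let $R$ be the diagram of $A$. The morphism
$V\to N\to R(1)$ is non-zero, hence injective, since $V$ is simple. By (N1), the
subalgebra of $R$ generated by $V$ maps onto $\toba(V)$. But
$\dim R=\frac18\dim A\leq\dim\toba(V)$, so $R\simeq\toba(V)$.
\end{proof}

\begin{prop}\label{prop:exist}
For every $\mu\in\Bbbk$, $\A_{3,j}(\mu)$ is a Hopf algebra over $\Kk$ with diagram
$\toba(V_{3,j})$. In particular, its dimension is $64$.
\end{prop}

\begin{proof}
We check the hypotheses of Lemma \ref{lem:criterion} for $A=\A_{3,1}(\mu)$. The
defining relations of $\toba(V_{3,1})$ hold in $A$ up to terms in $\Kk$, by Lemma
\ref{lem:hopf}. Induction on the degree in $x,y$ gives $\dim A\leq64$.

Let $E_{st}$, $0\leq s,t\leq3$, be the $4\times4$ matrix units, and set
\[
a=\operatorname{diag}(1,\xi,-1,-\xi),\qquad c=E_{10},\qquad x=E_{30},\qquad
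y=E_{31}-\mu E_{13}.
\]
These matrices satisfy
\begin{gather*}
a^4=1,\qquad ac=\xi ca,\qquad ax=-\xi xa,\qquad ay=-ya,\qquad yc=x=xa,\\
c^2=x^2=cx=xc=cy=0,\qquad -2y^2=2\mu(E_{11}+E_{33})=\mu(1-a^2).
\end{gather*}
By \eqref{eq:cross} and Definition \ref{def:A}, they define a representation of
$A$. It maps $\Kk$ onto the span of the diagonal matrices and $E_{10}$. This span
has dimension $5$ and does not contain $E_{30}$. Thus the image of $\Kk$ in $A$
does not contain $x$, and its dimension is a divisor of $8$ which is at least $5$.
So $\Kk$ embeds in $A$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:B}}
The converse assertion follows from Proposition \ref{prop:exist} and from Lemma
\ref{lem:criterion} applied to $\toba(V)\#\Kk$.

Now let $H$ be as in the statement. Then $V$ is one of the six objects in Theorem
\ref{thm:A}, and Lemma \ref{lem:split} provides a surjection
$\phi\colon T(V)\#\Kk\to H$. Since $\dim H=8\dim\toba(V)$, it suffices to show
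that $\phi$ factors through a Hopf algebra of the list with diagram $\toba(V)$.
By Remark \ref{rmk:mirror}, we may assume $j=1$.

If $V=\Bbbk_{\chi^\ell}=\Bbbk v$, then $v^2$ is primitive in $T(V)\#\Kk$ by
\eqref{eq:bos}. So $\phi(v^2)=0$, and $H\simeq(\bigwedge V)\#\Kk$.

Suppose that $V$ is odd. Then $N_\ev=\Bbbk\{1-a^2,ab,ac\}$ by Lemma \ref{lem:N}.
Let $u$ be a primitive element of even degree in $T(V)$, or in a graded quotient
Hopf algebra $B$ such that $\phi$ factors through $B\#\Kk$. By \eqref{eq:bos},
$\phi(u)\in N_\ev$. As $\phi$ commutes with the adjoint action, \eqref{eq:adj}
gives
\begin{equation}\label{eq:key}
a\cdot u=-\xi u\ \Longrightarrow\ \phi(u)=0,\qquad\qquad
a\cdot u=u\ \Longrightarrow\ \phi(u)\in\Bbbk(1-a^2).
\end{equation}

Let $V=V_{2,1}$. By \eqref{eq:p} and \eqref{eq:key}, $\phi(p)=0$, and acting with
$c$ gives $\phi(x^2)=0$. So $\phi$ factors through $B\#\Kk$, with $B$ as in
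Proposition \ref{prop:V2}. That proposition and \eqref{eq:key} show that
$\phi(y^4)=\nu(1-a^2)$ for some $\nu\in\Bbbk$. Acting with $c$ gives
$0=2\xi\nu\,ac$, so $\nu=0$. Hence $H\simeq\toba(V_{2,1})\#\Kk$.

Let $V=V_{3,1}$. By \eqref{eq:q} and \eqref{eq:key}, $\phi(q)=\mu(1-a^2)$ for some
$\mu\in\Bbbk$. Then $\phi(x^4)$ is primitive by Lemma \ref{lem:hopf}, so it is
zero. Hence $H\simeq\A_{3,1}(\mu)$. \qed

\begin{obs}
Hopf algebras of the list that belong to different objects $V$ are not isomorphic.
Indeed, an isomorphism restricts to an automorphism $\psi$ of $\Kk$. It preserves
the radical $J$, which is a Hopf ideal with $\Kk/J\simeq\Bbbk\Z_4$, so
$\psi(a)\equiv a^{\pm1}$ modulo $J$. The sign is $+$, because $J^2=0$ and
conjugation by $a$ acts on $J$ as $\xi$. Thus $\psi$ induces the identity of
$\Kk/J$. The six objects are distinguished by the action and the coaction of
$\Kk/J$ on the line $\{v\in V: J\cdot v=0\}$.
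\end{obs}

\begin{thebibliography}{AAGMV}

\bibitem[AA]{AA} N. Andruskiewitsch and I. Angiono,
\emph{On Nichols algebras over basic Hopf algebras},
Math. Z. \textbf{296} (2020), 1429--1469; \texttt{arXiv:1802.00316}.

\bibitem[AAGMV]{AAGMV} N. Andruskiewitsch, I. Angiono, A. Garc\'ia Iglesias,
A. Masuoka and C. Vay, \emph{Lifting via cocycle deformation},
J. Pure Appl. Algebra \textbf{218} (2014), 684--703.

\bibitem[AC]{AC} N. Andruskiewitsch and J. Cuadra,
\emph{On the structure of (co-Frobenius) Hopf algebras},
J. Noncommut. Geom. \textbf{7} (2013), 83--104.

\bibitem[AG]{AG} N. Andruskiewitsch and M. Gra\~na,
\emph{Braided Hopf algebras over non-abelian finite groups},
Bol. Acad. Nac. Cienc. (C\'ordoba) \textbf{63} (1999), 45--78.

\bibitem[AS]{AS} N. Andruskiewitsch and H.-J. Schneider,
\emph{Pointed Hopf algebras}, in: New directions in Hopf algebras,
Math. Sci. Res. Inst. Publ. \textbf{43}, Cambridge Univ. Press, 2002, 1--68.

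\bibitem[AnG]{AnG} I. Angiono and A. Garc\'ia Iglesias,
\emph{Liftings of Nichols algebras of diagonal type II. All liftings are cocycle
deformations}, Selecta Math. \textbf{25} (2019); \texttt{arXiv:1605.03113}.

\bibitem[AV]{AV} J. Arce and C. Vay, \emph{Lifting in a non semisimple world},
\texttt{arXiv:2512.10039}.

\bibitem[BGGM]{BGGM} D. Bagio, G. A. Garc\'ia, J. M. J. Giraldi and O. M\'arquez,
\emph{Finite-dimensional Nichols algebras over dual Radford algebras},
\texttt{arXiv:1910.05408}.

\bibitem[GG]{GG} G. A. Garc\'ia and J. M. J. Giraldi,
\emph{On Hopf algebras over quantum subgroups},
J. Pure Appl. Algebra \textbf{223} (2019), 738--768; \texttt{arXiv:1605.03995}.

\bibitem[GV]{GV} G. A. Garc\'ia and C. Vay, \emph{Hopf algebras of dimension 16},
Algebr. Represent. Theory \textbf{13} (2010), 383--405.

\bibitem[H]{H} I. Heckenberger, \emph{Classification of arithmetic root systems},
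Adv. Math. \textbf{220} (2009), 59--124.

\bibitem[Mo]{Mo} S. Montgomery, \emph{Hopf algebras and their actions on rings},
CBMS Reg. Conf. Ser. Math. \textbf{82}, Amer. Math. Soc., 1993.

\bibitem[R]{R} D. E. Radford,
\emph{On the coradical of a finite-dimensional Hopf algebra},
Proc. Amer. Math. Soc. \textbf{53} (1975), 9--15.

\bibitem[X]{X} R. Xiong,
\emph{Finite-dimensional Hopf algebras over the smallest non-pointed basic Hopf
algebra}, \texttt{arXiv:1801.06205}.

\end{thebibliography}

\end{document}
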